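\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}[1]{\mathbb{Z}_{#1}}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PGammaL}{P\Gamma L}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wreath}{wr}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Normal Edge-Transitive Cayley Graphs of Order $pq$]
{A Short Classification of Normal Edge-Transitive Cayley Graphs for
Frobenius Groups of Order $pq$}
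\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Cayley graph is normal edge-transitive when the automorphisms normalising its
defining regular group have a single orbit on edges. Corr and Praeger found all
connected graphs of this kind for the Frobenius groups of order $pq$, with $q<p$
primes, together with their automorphism groups. We give a short proof of their
theorem which involves no computer calculation. The main step is a comparison of
coefficients in one polynomial identity over $\F{p}$. For odd $q$ the proof is
independent of the classification of finite simple groups.
\end{abstract}
\maketitle

\section{Introduction}\label{section:intro}

The study of normal edge-transitive Cayley graphs was begun by Praeger
\cite{praeger} in 1999. The first nonabelian groups to consider are the
Frobenius groups $G_{pq}$ whose order is a product of two primes, and these were
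dealt with by Corr and Praeger \cite{CP}. Listing the graphs is easy; the work
lies in finding their full automorphism groups. In this paper we give a simpler
proof of the whole result. We adopt the convention that $C_2=K_2$, so that
$\Aut C_q$ is $\Z{2}$ for $q=2$ and the dihedral group $D_{2q}$ for odd $q$.

\begin{theorem}[Corr and Praeger {\cite[Theorem 1.1]{CP}}]\label{main}
Suppose that $p,q$ are primes with $q\mid p-1$. Every connected normal
edge-transitive Cayley graph $\Gamma$ for $G_{pq}$ is isomorphic to one of the
following, and $Y=\Aut\Gamma$ is as stated.
\begin{enumerate}
\item The lexicographic product $C_q[\overline{K_p}]$, with
$Y\cong S_p\wreath\Aut C_q$.
\item The direct product $K_p\times C_q$, with $Y\cong S_p\times\Aut C_q$.
\item The graph $\Gamma(pq,\ell,i)$ of Construction \ref{con:cayley}, where
$\ell\mid p-1$, $1<\ell<p-1$ and $1\leq i\leq q/2$. Apart from the four graphs
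in Table \ref{exceptions},
\[
Y\cong\begin{cases}
G_{pq}.\Z{\ell} & \text{if $q=2$ or $q\nmid\ell$,}\\
G_{pq}.\Z{\ell}.\Z{2} & \text{if $q$ is odd and $q\mid\ell$.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\begin{tabular}{|l|l|l|}
\hline
$\Gamma$ & Description & $\Aut\Gamma$\\
\hline
$\Gamma(21,2,1)$ & flag graph of $\PG(2,2)$ & $\PGL(3,2).\Z{2}$\\
$\Gamma(22,5,1)$ & incidence graph of the $(11,5,2)$-biplane & $\PGL(2,11)$\\
$\Gamma(14,3,1)$ & incidence graph of $\PG(2,2)$ & $\PGL(3,2).\Z{2}$\\
$\Gamma(146,9,1)$ & incidence graph of $\PG(2,8)$ & $\PGammaL(3,8).\Z{2}$\\
\hline
\end{tabular}
\medskip
\caption{The four exceptional graphs.}\label{exceptions}
\end{table}

The central difficulty is to prove that $Y$ permutes the cosets of the Sylow
$p$-subgroup of $G_{pq}$, which we call \emph{layers}. In \cite{CP} this is done
by examining the alternatives. Primitive groups $Y$ are handled through the
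Praeger--Xu classification of vertex-primitive graphs of order $pq$ \cite{PX}.
Blocks of size $q$ are handled by a case analysis using the $2$-transitive
groups of prime degree, their subgroups and their Schur multipliers. Both parts
end in computer checks. We replace all of this with Proposition \ref{layers}.
For odd $q$, each cycle of length $q$ visits the layers in cyclic order. This
imposes linear equations on any automorphism, and their highest coefficients
show that it preserves the layers. The argument applies unless $(q,\ell)=(3,2)$,
and in that case $\Gamma$ is the line graph of an example with $q=2$.

These graphs are metacirculants in the sense of Alspach and Parsons \cite{AP},
whose coordinates we use. They occur in the work of Cheng and Oxley \cite{CO} on
order $2p$, of Alspach and Xu \cite{AX} on order $3p$, and of Song, Li and Wang
\cite{SLW} on Frobenius groups of odd order; see \cite{DHKM} for the general
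theory of vertex-transitive graphs of order $pq$. For valency four, cycles were
used to control automorphisms by Alspach, Maru\v{s}i\v{c} and Nowitz \cite{AMN}
and by Maru\v{s}i\v{c} \cite{marusic}. The idea of writing functions on $\F{p}$
as polynomials and bounding their degrees comes from the proofs of Burnside's
theorem by Schur, Wielandt and M\"uller (see \cite{muller}). We have not found
the argument of Proposition \ref{layers} in the literature.

\begin{remark}
\begin{enumerate}
\item No result of \cite{CP} is assumed. For odd $q$, the only substantial
theorem quoted is Burnside's (Theorem \ref{burnside}), which has an elementary
proof of about a page \cite{muller}.
\item For $q=2$ we still rely on the classification of finite simple groups, as
does \cite{CP}. It is used once, through Theorem \ref{kantor} in the proof of
Lemma \ref{designs}.
\item Table 1 in the arXiv version of \cite{CP} prints $\PGL(2,11).\Z{2}$ and
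$\PGL(3,8).\Z{2}$ in its second and fourth lines. These are misprints: the
groups in our table agree with those obtained in \cite[Section 4.2]{CP}.
\item The proof shows that the layers are blocks of imprimitivity for every
graph other than $\Gamma(21,2,1)$, so no other graph in the list is
vertex-primitive.
\end{enumerate}
\end{remark}

Section \ref{section:background} states the results we quote and describes the
exceptional graphs. In Section \ref{section:classification} we list the graphs
and give them coordinates, and in Section \ref{section:automorphisms} we compute
their automorphism groups.

\section{Background and Examples}\label{section:background}

\subsection{Normal Edge-transitivity}\label{net}
Let $G$ be a finite group and $S=S^{-1}$ a nonempty subset of
$G\setminus\{1\}$. The graph $\Gamma=\Cay(G,S)$ has as edges the pairs
$\{x,sx\}$ with $x\in G$ and $s\in S$. The right multiplications form a subgroup
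$\rho(G)$ of $\Aut\Gamma$, and \emph{normal edge-transitivity} means that the
normaliser of $\rho(G)$ in $\Aut\Gamma$ has one orbit on edges.

The normaliser of $\rho(G)$ in $\Sym(G)$ is $\rho(G)\Aut G$, so its normaliser
in $\Aut\Gamma$ is $\rho(G)A$, where $A$ is the stabiliser of $S$ in $\Aut G$.
Label the edge $\{x,sx\}$ by $\{s,s^{-1}\}$. Then $\rho(G)$ preserves each label
and $A$ permutes the labels naturally. Hence, as observed in \cite{praeger}, if
$\Gamma$ is normal edge-transitive and $g\in S$, then $\Gamma$ is the graph
\[
\Gamma(G,A,g):=\Cay\bigl(G,\;g^A\cup(g^{-1})^A\bigr).
\]
We use this notation for any $A\leqslant\Aut G$ and $g\neq1$. Each
$\theta\in\Aut G$ is an isomorphism from $\Gamma(G,A,g)$ to
$\Gamma(G,A^\theta,g^\theta)$.

\subsection{Permutation Groups and Designs}
We write $\AGL(1,p)$ for the group of maps $u\mapsto cu+b$ of $\F{p}$ with
$c\neq0$, and $T$ for its subgroup of translations.

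\begin{theorem}[Burnside; see \cite{muller}]\label{burnside}
A permutation group on $\F{p}$ containing $T$ is either $2$-transitive or
contained in $\AGL(1,p)$.
\end{theorem}

A \emph{symmetric $(v,k,\lambda)$-design} has $v$ points and $v$ blocks of size
$k$, with any two points lying in exactly $\lambda\geq1$ blocks. The following
is the case of Kantor's theorem in which $v$ is prime. It is the same
information as is taken from the list of $2$-transitive groups in
\cite[Section 4.2]{CP}.

\begin{theorem}[Kantor \cite{kantor}]\label{kantor}
A symmetric $(p,k,\lambda)$-design, with $p>2k$ prime, whose automorphism group
is $2$-transitive on points either has $(p,k)=(11,5)$, or is the design of
points and hyperplanes of $\PG(n-1,r)$ for some $n\geq3$ and prime power $r$.
\end{theorem}

We also use three classical facts about these designs. The point-hyperplane
design of $\PG(n-1,r)$ has automorphism group $\PGammaL(n,r)$. A Singer subgroup
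of $\PGL(n,r)$ is cyclic of order $(r^n-1)/(r-1)$ and has index $n$ in its
normaliser in $\PGL(n,r)$ \cite[Satz II.7.3]{huppert}. Finally, there is a
unique symmetric $(11,5,2)$-design, the \emph{biplane}, and its automorphism
group is $\PSL(2,11)$.

\subsection{Incidence Graphs and Flag Graphs}\label{incidence}
For a divisor $\ell>1$ of $p-1$, let $H_\ell$ be the subgroup of $\F{p}^*$ of
order $\ell$. Let $\mathscr{D}(p,\ell)$ be the incidence structure with point
set $\F{p}$ and blocks the $p$ sets $y-H_\ell$. Its incidence graph
$\Sigma(p,\ell)$ has vertex set $\Z{2}\times\F{p}$, with $(0,x)$ joined to
$(1,y)$ when $y-x\in H_\ell$. This graph is connected, since two steps lead from
$(0,x)$ to $(0,x+h-h')$ for any $h,h'\in H_\ell$. The automorphism
$\tau:(j,x)\mapsto(j+1,-x)$ exchanges its two parts, so
$\Aut\Sigma(p,\ell)=(\Aut\mathscr{D}(p,\ell)).\Z{2}$.

\begin{example}\label{planes}
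Let $(r,p)=(2,7)$ or $(8,73)$. Then $2$ has order $r+1$ modulo $p$, so
$H_{r+1}=\langle2\rangle$. Identify the point set $\F{r^3}^*/\F{r}^*$ of
$\PG(2,r)$ with the additive group of $\F{p}$. The lines are then the translates
of any one line. The kernel of the trace map $\F{r^3}\to\F{r}$ is closed under
squaring, so it gives a line invariant under multiplication by $2$. Having $r+1$
points, this line is a coset of $H_{r+1}$, and after rescaling it is $-H_{r+1}$.
Thus $\mathscr{D}(p,r+1)\cong\PG(2,r)$ and
$\Aut\Sigma(p,r+1)\cong\PGammaL(3,r).\Z{2}$.
\end{example}

\begin{example}\label{biplane}
Each nonzero element of $\F{11}$ is a difference of elements of
$H_5=\{1,3,4,5,9\}$ in exactly two ways, so $\mathscr{D}(11,5)$ is the biplane.
Hence $\Aut\Sigma(11,5)$ is $\PSL(2,11)\times\Z{2}$ or $\PGL(2,11)$. In the
first group no element of order $11$ is conjugate to its inverse, whereas $\tau$
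inverts $(j,x)\mapsto(j,x+1)$. So $\Aut\Sigma(11,5)\cong\PGL(2,11)$.
\end{example}

\begin{example}\label{flags}
The \emph{flag graph} of $\mathscr{D}(p,3)$ is the line graph of $\Sigma(p,3)$.
As $\Sigma(p,3)$ is cubic and bipartite, the triangles of its line graph are
precisely the triples of edges through a vertex. So each automorphism of the
flag graph is induced by a unique automorphism of $\Sigma(p,3)$, and the two
graphs have isomorphic automorphism groups.
\end{example}

\section{The Classification}\label{section:classification}

\subsection{The Group $G_{pq}$ and Two Constructions}
Write $[c,b]$ for the map $u\mapsto cu+b$, and call $c$ its \emph{multiplier}.
Composing from left to right, we have
\begin{equation}\label{formulae}
\begin{gathered}
{[c,b]}\,[c',b']=[cc',\,b'+c'b],\\
[c,b]^{[1,t]}=[c,\,b+(1-c)t],\qquad [c,b]^{[h,0]}=[c,hb].
\end{gathered}
\end{equation}
We take $G=G_{pq}=\{[c,b]\mid c^q=1\}$.

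\begin{lemma}\label{autg}
The group $\Aut G$ is $\AGL(1,p)$, acting by conjugation.
\end{lemma}

\begin{proof}
Conjugation is faithful by \eqref{formulae}. The subgroups of $G$ of order $q$
are the $p$ distinct point stabilisers $G_u$, so each $\theta\in\Aut G$ defines
a permutation $\pi$ of $\F{p}$ by $(G_u)^\theta=G_{u^\pi}$. Applying $\theta$ to
$G_{u^g}=(G_u)^g$ gives $g^\theta=\pi^{-1}g\pi$ for all $g\in G$. Thus $\pi$
normalises the unique Sylow $p$-subgroup $T$ of $G$. So $(u+1)^\pi-u^\pi$ is
constant, and $\pi$ is affine.
\end{proof}

\begin{construction}[{\cite[Construction 2]{CP}}]\label{con:cayley}
Fix a generator $m$ of $\F{p}^*$. For a divisor $\ell>1$ of $p-1$ and for
$1\leq i\leq q-1$, put $a_i=m^{i(p-1)/q}$ and
\[
\Gamma(pq,\ell,i):=
\Gamma\bigl(G,\ \langle[m^{(p-1)/\ell},1]\rangle,\ [a_i,0]\bigr).
\]
\end{construction}

\begin{construction}\label{con:layers}
Let $a\in\F{p}^*$ have order $q$, and let $D\subseteq\F{p}$. The graph
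$\Delta(a,D)$ has vertex set $\Z{q}\times\F{p}$, and its edges are the pairs
\[
\{(j,x),\ (j+1,\,x+a^jd)\}\qquad(j\in\Z{q},\ x\in\F{p},\ d\in D).
\]
Its \emph{layers} are the sets $L_j=\{j\}\times\F{p}$.
\end{construction}

Directly from the definition,
\begin{equation}\label{special}
\begin{gathered}
\Delta(a,\F{p})=C_q[\overline{K_p}],\qquad
\Delta(a,\F{p}^*)\cong K_p\times C_q,\\
\Delta(-1,H_\ell)=\Sigma(p,\ell).
\end{gathered}
\end{equation}

\subsection{The List of Graphs}

\begin{proposition}\label{classification}
We have $\Gamma(pq,\ell,i)\cong\Delta(a_i,H_\ell)$. Each connected normal
edge-transitive Cayley graph for $G$ is isomorphic either to
$C_q[\overline{K_p}]$ or to some $\Gamma(pq,\ell,i)$ with $1\leq i\leq q/2$.
\end{proposition}

\begin{proof}
Consider any graph $\Gamma(G,A,g)$ such that $g$ has multiplier $a\neq1$ and
$|g^A|>1$. Then $g^A=\{[a,d]\mid d\in D\}$ for some $D\subseteq\F{p}$. If we
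name the vertex $[a^j,x]$ by $(j,x)$, then \eqref{formulae} shows that the graph
is $\Delta(a,D)$.

If $T\leqslant A$, then $D=\F{p}$ by \eqref{formulae}. Otherwise $A\cap T=1$, so
$A$ is cyclic of some order $\ell>1$ dividing $p-1$, and a generator of $A$
fixes a point. After conjugating $A$ and $g$ by a translation we have
$A=\{[h,0]\mid h\in H_\ell\}$, say with $g=[a,b]$. Then $D=bH_\ell$, and
$b\neq0$ since $|g^A|>1$. A further conjugation by $[b^{-1},0]$ gives
$D=H_\ell$.

This applies to Construction \ref{con:cayley}, where $A$ has order $\ell$ and
moves the unique fixed point $0$ of $g$. That proves the first assertion. It
also applies to any connected normal edge-transitive Cayley graph for $G$, by
Section \ref{net} and Lemma \ref{autg}: here $g^A$ generates $G$, so $g\notin T$
and $|g^A|>1$. Replacing $g$ by $g^{-1}$ if necessary, we have $a=a_i$ with
$1\leq i\leq q/2$, and the second assertion follows.
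\end{proof}

\section{Automorphisms}\label{section:automorphisms}

From now on $a\in\F{p}^*$ has order $q$, $H=H_\ell$ with $\ell>1$,
$\Gamma=\Delta(a,H)$ and $Y=\Aut\Gamma$. The maps
\[
(j,x)\mapsto(j+k,\ a^khx+b)\qquad(k\in\Z{q},\ h\in H,\ b\in\F{p})
\]
form a subgroup $N\cong G_{pq}\rtimes\Z{\ell}$ of $Y$, in which $\rho(G)$
consists of the maps with $h=1$. We identify $T$ with the group of maps
$(j,x)\mapsto(j,x+b)$. Let $K$ be the subgroup of $Y$ fixing every layer
setwise, so that $K\cap N=T\rtimes H$.

\begin{theorem}\label{autgamma}
\begin{enumerate}
\item If $\ell=p-1$, then $Y=S_p\times\Aut C_q$.
\item If $(p,q,\ell)$ is $(7,3,2)$, $(11,2,5)$, $(7,2,3)$ or $(73,2,9)$, then
$\Gamma$ and $Y$ are as in Table \ref{exceptions}.
\item In all other cases, $Y=N.\Z{2}$ if $q$ is odd and divides $\ell$, and
$Y=N$ otherwise.
\end{enumerate}
\end{theorem}

Before proving this, we note that it completes the main theorem.

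\begin{proof}[Proof of Theorem \ref{main}]
Two vertices of $C_q[\overline{K_p}]$ have the same neighbours exactly when they
lie in the same layer, as $q\neq4$. So the automorphism group of this graph is
$S_p\wreath\Aut C_q$. Everything else follows from Proposition
\ref{classification}, \eqref{special} and Theorem \ref{autgamma}.
\end{proof}

\subsection{Main Step: the Layers are Blocks}

\begin{proposition}\label{layers}
If $(q,\ell)\neq(3,2)$, then $Y$ permutes the layers. Consequently
$K\trianglelefteq Y$ and $Y/K\leqslant\Aut C_q$.
\end{proposition}

\begin{proof}
For $q=2$ the layers are the two parts of a connected bipartite graph, so let
$q$ be odd. At each step of a cycle of length $q$, the index of the layer
changes by $\pm1$. The sum of these $q$ signs is odd and divisible by $q$, so
all the signs agree. Thus every $q$-cycle visits the layers in cyclic order, in
one direction or the other.

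Fix $\sigma\in Y$. For a vertex $v$, put $f(v)=a^t$, where $L_t$ is the layer
containing $v^\sigma$. We must show that $f$ is constant on each layer. Write
$f(j,x)=f_j(x)$, with $f_j\in\F{p}[X]$ of degree less than $p$, and let $d$ be
the largest of the degrees of the $f_j$. Since $f$ is never zero, no $f_j$ has
degree $1$. So it is enough to obtain a contradiction from the assumption
$d\geq2$. Let $\alpha_j$ be the coefficient of $X^d$ in $f_j$, and set
\[
\hat\alpha(s)=\sum_{j\in\Z{q}}\alpha_ja^{sj}\qquad(s\in\Z{q}).
\]
The $\alpha_j$ are not all zero and the Vandermonde matrix $(a^{sj})$ is
invertible, so $\hat\alpha$ is not identically zero.

Let $E=(a-1)^{-1}H$. For $x\in\F{p}$ and $z\in E$, the vertices
$v_j=(j,\,x+a^jz)$ form a $q$-cycle, because $a^{j+1}z-a^jz\in a^jH$. Their
images under $\sigma$ also form a $q$-cycle, so $f(v_j)=f(v_0)a^{\pm j}$, with a
sign independent of $j$. Hence for each $s\in\Z{q}\setminus\{1,-1\}$ the
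polynomial
\[
P_s(X,Z)=\sum_{j\in\Z{q}}a^{sj}f_j(X+a^jZ)
\]
vanishes on $\F{p}\times E$. As $d<p$, the polynomial $P_s(X,z)$ is zero for
every $z\in E$.

For $0\leq k\leq d$, the coefficient of $X^{d-k}$ in $P_s$ is therefore a
polynomial in $Z$ vanishing at the $\ell$ points of $E$. It has degree at most
$k$, so it is zero if $k<\ell$. Its coefficient of $Z^k$ is
$\binom{d}{k}\hat\alpha(s+k)$, and $p\nmid\binom{d}{k}$. Thus
\begin{equation}\label{vanishing}
\hat\alpha(s+k)=0\qquad\text{whenever $s\neq\pm1$ and
$0\leq k\leq\min\{d,\ell-1\}$.}
\end{equation}
If $q\geq5$, then $k=0$ shows that $\hat\alpha$ vanishes outside $\{1,-1\}$,
while $(s,k)=(0,1)$ and $(-2,1)$ give $\hat\alpha(1)=\hat\alpha(-1)=0$. If
$q=3$, then $\ell\geq3$, and we may take $s=0$ and $k=0,1,2$. In both cases
$\hat\alpha$ is identically zero, a contradiction.
\end{proof}

\subsection{The Action on a Layer}
Throughout this subsection we assume that $(q,\ell)\neq(3,2)$ and $\ell<p-1$, so
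that $2\ell<p$. By Theorem \ref{burnside}, the action of $K$ on $L_0$ is either
affine or $2$-transitive. Conjugating by the element $(j,x)\mapsto(j+1,ax)$ of
$N$, we see that the same alternative holds on every layer.

\begin{lemma}\label{affine}
Suppose that $K$ acts on each layer by affine maps. Then $Y=N.\Z{2}$ if $q$ is
odd and divides $\ell$, and $Y=N$ otherwise.
\end{lemma}

\begin{proof}
The elements of $H$ sum to zero and $p\nmid\ell$. So, on summing the elements of
each side, we find that for $c,c'\neq0$,
\begin{equation}\label{centre}
b+cH=b'+c'H\quad\text{implies}\quad b=b'\ \text{ and }\ cH=c'H.
\end{equation}
Let $(j,x)\mapsto(j,\,c_jx+b_j)$ belong to $K$. Considering the neighbours of
$(j,x)$ in $L_{j+1}$ gives
\[
c_{j+1}(x+a^jH)+b_{j+1}=c_jx+b_j+a^jH.
\]
By \eqref{centre}, $c_{j+1}\in H$ and $c_{j+1}x+b_{j+1}=c_jx+b_j$ for all $j$
and $x$. Hence $K=T\rtimes H\leqslant N$. Now $N/K\cong\Z{q}$ and
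$Y/K\leqslant\Aut C_q$. So either $Y=N$, or $q$ is odd, $|Y:N|=2$ and some
$\sigma\in Y$ maps each $L_j$ to $L_{-j}$. It remains to show, for odd $q$, that
such a $\sigma$ exists if and only if $q\mid\ell$.

If $q\mid\ell$, then $a\in H$ and $(j,x)\mapsto(-j,-x)$ is an automorphism.
Conversely, any such $\sigma$ normalises the unique Sylow $p$-subgroup $T$ of
$K$, and so has the form $(j,x)\mapsto(-j,\,cx+b_j)$. Considering the neighbours
of $(j,0)$ in $L_{j+1}$ gives
\[
b_{j+1}+ca^jH=b_j-a^{-j-1}H.
\]
By \eqref{centre}, $-ca^{2j+1}\in H$ for all $j$. Hence $a^2\in H$, and
$q\mid\ell$.
\end{proof}

The next proof uses an eigenvalue argument familiar from the theory of linked
symmetric designs (compare \cite{cameron}).

\begin{lemma}\label{twotransitive}
Suppose that $K$ is $2$-transitive on each layer. Then $q=2$, and
$\mathscr{D}(p,\ell)$ is a symmetric $(p,\ell,\lambda)$-design, where
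$\lambda(p-1)=\ell(\ell-1)$.
\end{lemma}

\begin{proof}
Let $B_j$ be the real $p\times p$ matrix whose $(x,y)$-entry is $1$ if
$y-x\in a^jH$, and $0$ otherwise. The entries of $B_jB_j^{\top}$ count common
neighbours in $L_{j+1}$ of two vertices of $L_j$. The entries of
$M=B_0B_1\cdots B_{q-1}$ count walks passing through
$L_0,L_1,\dots,L_{q-1},L_0$ in turn. These numbers are preserved by $K$, so
\[
B_jB_j^{\top}=(\ell-\lambda)I+\lambda J,\qquad M=\mu I+\nu J,
\]
where $J$ is the all-ones matrix and $\lambda,\mu,\nu$ are integers. Taking row
sums gives $\ell^2=\ell-\lambda+\lambda p$, so $\lambda$ is as stated and does
not depend on $j$. The equation for $B_0$ says that $\mathscr{D}(p,\ell)$ is a
symmetric design.

The $B_j$ and their transposes are circulant matrices, so they commute, and
$MM^{\top}=\prod_jB_jB_j^{\top}$. Applying both sides to a nonzero vector with
coordinate sum zero gives $\mu^2=(\ell-\lambda)^q$. If $q$ were odd, then
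$\ell-\lambda=w^2$ for an integer $w$ with $0\leq w<\ell$, and so
\[
\lambda p=(\ell-w)(\ell+w).
\]
This is impossible, as both factors are positive and less than $2\ell<p$.
\end{proof}

To finish the case $q=2$ we compare $\ell$ with the order of a Singer
normaliser, as in \cite[Section 4.2]{CP}.

\begin{lemma}\label{designs}
If $K$ is $2$-transitive on each layer, then $(p,q,\ell)$ is $(11,2,5)$,
$(7,2,3)$ or $(73,2,9)$.
\end{lemma}

\begin{proof}
By Lemma \ref{twotransitive} we have $q=2$, so $K=\Aut\mathscr{D}(p,\ell)$ and
Theorem \ref{kantor} applies. Suppose that $(p,\ell)\neq(11,5)$. Then
$K=\PGammaL(n,r)$, where $n\geq3$, $r$ is the $e$th power of a prime, and
\[
p=1+r+\dots+r^{n-1},\qquad \ell=1+r+\dots+r^{n-2}.
\]
As $K\leqslant S_p$, the group $T$ is a Sylow $p$-subgroup of $K$ and so is
conjugate to a Singer subgroup. Hence $|N_K(T)|$ divides $pne$. Since
$T\rtimes H\leqslant N_K(T)$, it follows that $\ell\mid ne$.

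Now $r\geq2^e\geq2e$, so $ne\geq\ell>2e(n-2)$, which forces $n=3$. Then
$\ell=r+1$ exceeds $2e$ and divides $3e$, so $r=3e-1$. For $e\geq4$ we have
$2^e>3e-1$, and $e=2$ would make $5$ a square. So $r=2$ or $8$, and
$(p,\ell)=(7,3)$ or $(73,9)$.
\end{proof}

\subsection{The Remaining Case}

\begin{lemma}\label{linegraph}
If $(q,\ell)=(3,2)$, then $\Gamma$ is isomorphic to the line graph of
$\Sigma(p,3)$.
\end{lemma}

\begin{proof}
Here $H=\{1,-1\}$ and $H_3=\langle a\rangle$. Assign to the vertex $(j,x)$ of
$\Gamma$ the edge of $\Sigma(p,3)$ with ends
\[
\Bigl(0,\ \frac{(a-1)x-a^j}{2}\Bigr)\quad\text{and}\quad
\Bigl(1,\ \frac{(a-1)x+a^j}{2}\Bigr).
\]
This is a bijection onto the edge set, and distinct vertices of one layer give
disjoint edges. Any two distinct layers are consecutive. The edges assigned to
$(j,x)$ and $(j+1,y)$ meet if and only if $(a-1)(y-x)=\pm(a^{j+1}-a^j)$, that
is, $y-x\in a^jH$. This is the condition for adjacency in $\Gamma$.
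\end{proof}

\begin{proof}[Proof of Theorem \ref{autgamma}]
(i) By \eqref{special}, $S_p\times\Aut C_q\leqslant Y$. Since $q\mid\ell$,
Proposition \ref{layers} applies. The only vertex of $L_{j+1}$ not adjacent to
$(j,x)$ is $(j+1,x)$, so an element of $K$ induces the same permutation of
$\F{p}$ on every layer. Thus $K=S_p$ and $Y=S_p\times\Aut C_q$.

(ii) The three cases with $q=2$ are Examples \ref{planes} and \ref{biplane}. The
case $(7,3,2)$ follows from Lemma \ref{linegraph} and Examples \ref{planes} and
\ref{flags}.

(iii) If $(q,\ell)\neq(3,2)$, then $K$ acts affinely on the layers, by Lemma
\ref{twotransitive} for odd $q$ and by Lemma \ref{designs} for $q=2$. So Lemma
\ref{affine} gives the result.

Finally let $(q,\ell)=(3,2)$ and $p>7$. By Lemma \ref{linegraph} and Example
\ref{flags}, $Y\cong\Aut\Sigma(p,3)$. For the graph
$\Sigma(p,3)=\Delta(-1,H_3)$, Lemma \ref{twotransitive} rules out the
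$2$-transitive alternative, because $p-1$ does not divide $3\cdot2$. Lemma
\ref{affine} therefore gives $|\Aut\Sigma(p,3)|=6p$. Hence $|Y|=6p=|N|$, and
$Y=N$.
\end{proof}

\end{document}
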